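\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\tilde m}
\newcommand{\ml}{m^{\rm lin}}

\begin{document}
\title{Radiative selection of localized modes in 0-$\pi$ Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small oscillations of a long Josephson junction with several $\pi$-segments are followed for all time. The defect modes compete while they radiate. Under nonresonance conditions it is proved, for the full sine-Gordon equation, that their shares converge to a critical point of the rate of radiation. For two distant wells the conditions are verified analytically, and an excitation of one well is shown to have four possible fates, which alternate periodically with the distance. In two of them one mode is selected and the other decays with a geometry-dependent exponent. In the other two, tunneling continues forever with a contrast that is independent of the excitation.
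\end{abstract}

\maketitle

\emph{Introduction}. Two superconductors in weak contact exchange a current that is set by the difference $u$ of their phases.\cite{jose} In a long junction, $u$ obeys the sine-Gordon equation. The sign of the current can be reversed on chosen segments, which amounts to shifting $u$ by $\pi$. This possibility goes back to Bulaevskii et al.\cite{bula} and has been realized with ferromagnetic barriers and with $d$-wave electrodes.\cite{ryaz,hilg}

A short $\pi$-segment is a potential well for plasma waves. Susanto and Derks\cite{sd} found numerically that an excitation placed in one of two such wells moves back and forth between them, as a Bose-Einstein condensate does in a double trap.\cite{smer} They reproduced the motion with conservative two-mode equations. Such equations cannot hold indefinitely, because harmonics of the modes resonate with the continuum.\cite{sigal,sw} Ali, Susanto and Wattis included this loss by formal multiple-scale expansions. They obtained a $t^{-1/4}$ law for one well,\cite{asw1} and for two wells an algebraic decay that is faster when both modes are excited.\cite{asw2}

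Rigorous results on radiation damping are most complete in three dimensions.\cite{sw,bc} There, Lei, Liu and Yang\cite{lly} found the sharp total rate for several modes. They noted that coupling can accelerate individual modes, but left the individual rates undetermined. In one dimension, virial methods give decay without a rate,\cite{kmm,cms,cly} and dispersive methods give rates for a finite time.\cite{dm} Chen et al.\cite{cdkp} recently obtained a global rate for one mode when the nonlinearity at infinity is quartic. The obstacle in the cubic case, which includes the sine, is the long-range interaction of the radiation with itself.

Here, we determine which modes survive, in what proportion, and how fast the others disappear. In particular, we decide whether the tunneling of Ref.\ \onlinecite{sd} lasts. Unlike the selection of the ground state in nonlinear Schr\"odinger equations,\cite{sw2} the outcome may be an excited mode or a mixture of modes. The long-range interaction is handled through the integrability of the junction outside the wells.

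\emph{Multi-well potential}. We study
\begin{equation}
u_{tt}-u_{xx}=-\theta(x)\sin u,\qquad (u,u_t)|_{t=0}=(u_0,u_1),
\label{sg}
\end{equation}
where $\theta=\pm1$ has finitely many jumps, all in $(-R,R)$, and $\theta=1$ outside. The data $u_0\in C^1$ and $u_1\in C^0$ are supported in $(-R,R)$, with $\|u_0\|_{H^1}+\|u_1\|_{L^2}\le\eps$. The solution is global and $C^1$.

Let $\omega_1^2<\dots<\omega_N^2<1$ be the eigenvalues of $H=-\partial_x^2+\theta$, with real eigenfunctions normalized by $2\omega_j\int\phi_j^2=1$. The initial mode amplitudes are $z_j^0=\int\phi_j(\omega_ju_0+iu_1)\,dx$. For $n\in\mathbb Z^N$, put $\Omega_n=\sum n_j\omega_j$ and $|n|=\sum|n_j|$. We assume the following.

(H1) $H>0$, and $Hf=f$ has no nonzero bounded solution.

(H2) $3\omega_1>1>2\omega_N-\omega_1$, and $\Omega_n\notin\{1,\omega_1,\dots,\omega_N\}$ for $|n|=3,5$.

\noindent The cubic harmonics that radiate are then those with $n\in\mathbb N^N$, $|n|=3$. For such $n$, let $k_n=\sqrt{\Omega_n^2-1}$ and solve
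\begin{equation}
(H-\Omega_n^2)U_n=\theta\phi^n/n!,\qquad U_n-A_n^\pm e^{ik_n|x|}\to0\quad(x\to\pm\infty),
\label{Un}
\end{equation}
in multi-index notation. When the modes have actions $I_j=|z_j|^2$, the number of quanta radiated per unit time is
\begin{equation}
\Gamma(I)=\sum_n\gamma_nI^n,\qquad \gamma_n=2k_n\left(|A_n^+|^2+|A_n^-|^2\right).
\end{equation}
The last assumption is the Fermi golden rule.

(H3) The coefficient of $I_j^3$ in $\Gamma$ is positive for each $j$.

Our main example is the double well, $\theta=-1$ for $L<|x|<L+a$. One well alone has the frequency $\omega_0$ given by $k_0a=2\arctan(\kappa/k_0)$, with $k_0^2=1+\omega_0^2$ and $\kappa^2=1-\omega_0^2$. It is stable for $a<\pi/2$, and $3\omega_0>1$ for
\[
a<a_1=\frac6{\sqrt{10}}\arctan\frac2{\sqrt5}\approx1.38 .
\]
Its third harmonic has wave numbers $k=\sqrt{9\omega_0^2-1}$ outside and $k_1=\sqrt{9\omega_0^2+1}$ inside. The even and odd phase shifts are defined by
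\[
k\tan(ka/2+\delta_e)=k_1\tan(k_1a/2),\qquad k\cot(ka/2+\delta_o)=k_1\cot(k_1a/2).
\]
With $\delta=\delta_e-\delta_o$ and $\chi=k(L+a/2)+\delta_o$, set
\begin{equation}
\sigma(L)=\frac{1+(\tan\chi+2\tan\delta)^2}{1+(\cot\chi-2\tan\delta)^2}.
\label{sigma}
\end{equation}
This will be the ratio of the emission rates of the two wells when they oscillate out of phase and in phase. It has period $\pi/k$ in $L$ and takes every positive value.

\emph{Mode selection.} Two time scales occur,
\[
h(t)=\eps(1+\eps^4t)^{-1/4},\qquad s(t)=\eps(1+t)^{-3/2}.
\]
We write $\lesssim$ for an inequality up to a constant depending on $\theta$ and $R$. The shares $y_j=I_j/|z|^2$ lie in a simplex, on which we consider
\begin{equation}
\frac{dy_j}{d\tau}=-y_j\left[\partial_j\Gamma(y)-3\Gamma(y)\right].
\label{rep}
\end{equation}
This is the replicator equation of population genetics,\cite{hs} with $-\Gamma$ as the fitness, so $\Gamma(y)$ decreases along it. Its equilibria will be called critical points.

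\medskip\noindent\textbf{Theorem 1.} \emph{Assume (H1)--(H3) and let $\eps$ be small. There is a $C^1$ curve $z(t)\in\mathbb C^N$, with $z(0)=z^0+O(\eps^3)$ and $|z|\lesssim h$, such that for all $t\ge0$}
\begin{gather}
\sup_{|x|\le R}\Big|u-2\sum_j\phi_j\,{\rm Re}\,z_j\Big|\lesssim|z|^3+s,\label{app}\\
\dot z_j=-\left[i\varpi_j(I)+\tfrac12\partial_j\Gamma(I)\right]z_j+e_j,\qquad |e|\lesssim(|z|+s)^2s+|z|^7,\label{ode}
\end{gather}
\emph{where $\varpi_j$ is a real quadratic polynomial with $\varpi_j(0)=\omega_j$.}

\emph{(a) Either $|z|<s$ for all $t$, or $y(t)$ converges to a critical point $y^*$ and}
\begin{equation}
\lim_{t\to\infty}\sqrt t\,I(t)=y^*/\sqrt{6\Gamma(y^*)}.
\label{lim}
\end{equation}

\emph{(b) Let $y^*$ be an isolated critical point that is a strict local minimum of $\Gamma$ on the simplex. Fix $\vartheta>0$ and a compact subset of its basin under (\ref{rep}). For small enough $\eps$, (\ref{lim}) holds with this $y^*$ whenever $|z^0|\ge\vartheta\eps$ and the shares of $z^0$ lie in that subset. If in addition $y_j^*=0$, $|z_j^0|\ge\vartheta\eps$ and}
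\[
\alpha_j:=\frac{\partial_j\Gamma(y^*)}{12\,\Gamma(y^*)}<\frac34,
\]
\emph{then $|z_j(t)|=t^{-\alpha_j+o(1)}$.}

\medskip
For the double well, $z_+$ and $z_-$ denote the even and odd modes, and $\Gamma=\sum_{l=0}^3\gamma_lI_+^{3-l}I_-^l$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $a\in(0,a_1)$, $\vartheta>0$ and a compact set $\Sigma\subset(0,\infty)\setminus\{\frac13,1,3\}$. For all large $L$ with $\sigma(L)\in\Sigma$, (H1)--(H3) hold. For $\eps$ small, depending on $L$, every datum supported in one well with $|z^0|\ge\vartheta\eps$ evolves as follows. Here $o(1)$ refers to $L\to\infty$, and $C>0$ depends on the datum.}

\emph{(a) If $\frac13<\sigma<1$, then $|z_+|\sim(6\gamma_0t)^{-1/4}$ and $|z_-|\sim Ct^{-\alpha}$, with $\alpha=\gamma_1/(12\gamma_0)=3\sigma/4+o(1)$.}

\emph{(b) If $1<\sigma<3$, then $|z_-|\sim(6\gamma_3t)^{-1/4}$ and $|z_+|\sim Ct^{-\alpha}$, with $\alpha=\gamma_2/(12\gamma_3)=3/(4\sigma)+o(1)$.}

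\emph{(c) If $\sigma<\frac13$ or $\sigma>3$, both modes decay like $t^{-1/4}$, and $I_-/I_+$ tends to a limit independent of the datum,}
\begin{equation}
r_*=\frac{3(\sigma-1)+\sqrt{6\sigma^2-8\sigma+6}}{\sigma-3}+o(1).
\label{rstar}
\end{equation}

Tunneling is measured by the imbalance between the wells, $2\,{\rm Re}(z_+\bar z_-)/|z|^2$, which oscillates with limiting frequency $\omega_--\omega_+$. In cases (a) and (b) its amplitude dies out like $t^{1/4-\alpha}$, and the wells lock in phase or out of phase. In case (c) the amplitude tends to $2\sqrt{r_*}/(1+r_*)>0$. The rest of the paper proves the two theorems.

\emph{Multi-mode approximations.} We first construct an approximate solution to fifth order, in the spirit of the refined profiles of Ref.\ \onlinecite{cms}. For real $\Omega\ne\pm1$, let $k(\Omega)={\rm sgn}(\Omega)\sqrt{\Omega^2-1}$ if $|\Omega|>1$, and $k(\Omega)=i\sqrt{1-\Omega^2}$ otherwise. Call a function $\Omega$-outgoing if, on each half-line $\pm x\ge R$, it is a finite sum of terms $c|x|^le^{ik'|x|}$ with ${\rm Im}\,k'>0$ or $k'=k(\Omega)$.

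The two solutions of $Hf=\Omega^2f$ that equal $e^{ik(\Omega)|x|}$ on one of these half-lines are independent unless $\Omega=\pm\omega_j$. For $|\Omega|>1$ this is because they carry flux in opposite directions. Hence $(H-\Omega^2)f=g$ has an $\Omega$-outgoing solution for each locally bounded $\Omega$-outgoing $g$, provided that $\int\phi_jg=0$ when $\Omega=\pm\omega_j$.

We seek a real polynomial $U(x,z)$ in $z,\bar z$, with terms of degrees 1, 3 and 5, whose linear part is $\sum(z_j+\bar z_j)\phi_j$. We also seek a vector field $Z_j=C_j(I)z_j$, with $C_j$ quadratic and $C_j(0)=-i\omega_j$. Let $\D$ be the derivative along $Z$, and let $\equiv$ denote equality of Taylor coefficients through degree six. We require
\begin{equation}
\D^2U-U_{xx}+\theta\sin U\equiv0.
\label{formal}
\end{equation}
The coefficient of $z^l\bar z^{l'}$, with $n=l-l'$, must solve $(H-\Omega_n^2)U_{ll'}=g$, where $g$ comes from lower degrees. This $g$ is $\Omega_n$-outgoing. Indeed, $\D$ preserves $n$, and every product arising from the sine contains a factor of degree one, which decays exponentially. If $n$ is the $j$th unit vector, $g$ also contains $2i\omega_j\phi_j$ times the coefficient of $I^{l'}$ in $C_j$. We choose that coefficient so that $\int\phi_jg=0$. The opposite $n$ follows by conjugation, and (H2) excludes all other resonances. This constructs $U$ and $Z$. At degree three, the only nondecaying coefficients are the $U_n$ of (\ref{Un}) and their conjugates.

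The damping follows from a balance of actions. Put $U^{(j)}=-i(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j})U$, and let $\langle\cdot\rangle$ be the average over the phases of all $z_l$. Multiplying (\ref{formal}) by $U^{(j)}$ and averaging gives
\[
\D\langle U^{(j)}\D U\rangle\equiv\partial_x\langle U^{(j)}U_x\rangle .
\]
On functions of $I$, $\D$ raises the degree by at least two. So only the terms of degrees 2 and 4 in $\langle U^{(j)}\D U\rangle$ matter. They decay in $x$, and their integral is $I_j+J_j(I)$ with $J_j$ a quadratic form. Through degree six, $\langle U^{(j)}U_x\rangle\to\mp2\sum_nn_jk_n|A_n^\pm|^2I^n$ as $x\to\pm\infty$. Therefore $\D(I_j+J_j)\equiv-I_j\partial_j\Gamma$. It follows that $\D I_j$ has no term of degree four, so that $\D J_j\equiv0$, and
\[
Z_j=-\left[i\varpi_j(I)+\tfrac12\partial_j\Gamma(I)\right]z_j
\]
with $\varpi_j$ real. Below, $W$ is the part of $\D U$ of degree at most five.

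\emph{Radiation condition.} We next replace the exterior by a family of damped ordinary differential equations. Extracting a boundary relation from a Lax pair is an idea of Fokas,\cite{fokas} which Zheng\cite{zheng} applied to sine-Gordon numerics. Contour representations of linear nonreflecting conditions appear in Ref.\ \onlinecite{ls}. We describe the side $x\ge R$; the other follows from $x\to-x$.

Let $D_\pm=\partial_t\pm\partial_x$ and $p=D_+u$. For $x\ge R$, Eq.\ (\ref{sg}) is the compatibility condition of\cite{akns}
\begin{equation}
D_+\psi=-\frac12\begin{pmatrix}i\lambda&p\\-p&-i\lambda\end{pmatrix}\psi,\qquad
D_-\psi=-\frac i{2\lambda}\begin{pmatrix}\cos u&\sin u\\ \sin u&-\cos u\end{pmatrix}\psi.
\label{lax}
\end{equation}
Near the half-line $t=0$, $x\ge R$, we have $u=0$ and take $\psi=(0,1)^Te^{i[\lambda(t+x)+(t-x)/\lambda]/4}$. We continue $\psi$ by the second equation along the lines $x+t={\rm const}$. The residual of the first equation solves the second with zero data, and so vanishes. Write $f^*(\lambda)=\overline{f(\bar\lambda)}$ and
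\[
\omega=\tfrac12(\lambda+\lambda^{-1}),\qquad b=-\frac p4-\frac{i\sin u}{4\lambda},\qquad d=\frac{i(1-\cos u)}{2\lambda}.
\]
Then $m=\psi_1/\psi_2$ satisfies
\begin{align}
m_t&=\mathcal R(u,p,m):=b+(d-i\omega)m+b^*m^2,\label{rt}\\
D_-m&=-\frac i{2\lambda}\left[(1-m^2)\sin u+2m\cos u\right],\label{rx}\\
\partial_x(b^*m+d/2)&=\partial_t(bm-d/2).\label{cons}
\end{align}
The last identity equates the mixed derivatives of $\ln\psi_2$ and follows from the other two. Apart from the factor $e^{i\lambda(t+x)/4}$, $\psi$ is entire in $1/\lambda$. Since $D_-p=-\sin u$, we find $m=ip/(2\lambda)+O(\lambda^{-2})$ at infinity.

Let $S$ be the lower unit semicircle in the $\omega$-plane, and let $\C$ be its preimage in the $\lambda$-plane, oriented counterclockwise. This is a simple closed curve through $\pm1$. Its upper half lies inside the unit circle and its lower half outside. The map $\omega$ sends the exterior of $\C$ conformally onto $\mathbb C\setminus S$. Its inverse is $\nu(\Omega)=\Omega+k(\Omega)$, which continues the $k$ defined above. If $f$ is analytic on and outside $\C$, and $f=f_\infty/\lambda+O(\lambda^{-2})$, residues give
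\begin{equation}
\oint_\C f\,d\omega=\pi if_\infty,\qquad f(\nu(\Omega))=-\frac1{2\pi i}\oint_\C\frac{f\,d\omega}{\omega-\Omega}.
\label{cauchy}
\end{equation}
These formulas apply to $m(R,t,\cdot)$ for as long as it stays finite on $\C$. Indeed, $\psi_2$ has no zeros at $t=0$, and by the argument principle none can appear outside $\C$. Thus $p=-(2/\pi)\oint m\,d\omega$, and (\ref{rt}) on $\C$ closes the problem on $[-R,R]$.

Each $\omega\in S\setminus\{\pm1\}$ has two preimages $\lambda^{\pm1}$. We measure functions on $\C$ by
\[
\|f\|_\omega=|f(\lambda)|+|f(1/\lambda)|+\frac{|f(\lambda)-f(1/\lambda)|}{|\lambda-1/\lambda|}.
\]
This norm is submultiplicative, and functions of $\omega$ act as scalars. It is bounded in $\omega$ for any fixed rational function without poles on $\C$. The two preimages are traversed in opposite senses and $|\lambda-1/\lambda|^2=8|{\rm Im}\,\omega|$, so
\begin{equation}
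\Big|\oint_\C f\,d\omega\Big|\lesssim\int_S\|f\|_\omega|{\rm Im}\,\omega|^{1/2}|d\omega|,\qquad
\int_Se^{t\,{\rm Im}\,\omega}|{\rm Im}\,\omega|^{1/2}|d\omega|\lesssim(1+t)^{-3/2}.
\label{gain}
\end{equation}

The approximate solution has its own Riccati variable. With $P=W+U_x$, solve $\D M\equiv\mathcal R(U,P,M)$ for an odd polynomial $M$ in $z,\bar z$ of degree five. Each step is a division by $i(\omega-\Omega_n)$. The coefficients $M_{ll'}$ are therefore $\Omega_n$-outgoing in $x$ and rational in $\lambda$, and $M=iP/(2\lambda)+O(\lambda^{-2})$. The coefficient of $z_j$ is $\phi_j/[2(\lambda\nu_j-1)]$, where $\nu_j=\nu(\omega_j)$.

By compatibility, the residual $X$ of (\ref{rx}), with $\D$ in place of $\partial_t$, obeys $\D X\equiv(d-i\omega+2b^*M)X$. Its lowest term would be annihilated by $\omega-\Omega_n$, so $X\equiv0$. Hence $M$ also satisfies (\ref{cons}). The terms of degrees 2 and 4 in that identity decay exponentially, and integration from $R$ to $\infty$ yields
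\begin{equation}
(b^*M+d/2)\big|_{x=R}=\D\Lambda+O(|z|^6).
\label{exact}
\end{equation}
Here $b$ and $d$ are evaluated at $(U,P)$, and $\Lambda=O(|z|^2)$ is a polynomial whose coefficients have no poles other than $0$ and those of $M$.

The possible poles of $M$ are $0$ and the points $\nu(\Omega_{n'})^{\pm1}$. Neither they nor their conjugates lie on $\C$. Only the points $\lambda_0=\nu(\Omega_{n'})$ lie outside, and they have $|\lambda_0|\ge1$ and ${\rm Im}\,\lambda_0\ge0$. Suppose that such a pole occurs, and take an $M_{ll'}$ of least degree that has it. By (\ref{rx}), its leading Laurent coefficient is a nonzero multiple of $e^{i(1/\lambda_0-\Omega_n)x}$. This function does not decay, so it is $\Omega_n$-outgoing only if $|\Omega_n|>1$ and $1/\lambda_0=\nu(\Omega_n)$. That contradicts $|\lambda_0|\ge1$. Hence (\ref{cauchy}) applies to $M$ as well.

\emph{Error estimates.} We now prove (\ref{app}) and (\ref{ode}). A subscript $\pm$ refers to the boundary $x=\pm R$ and is often omitted. We use
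\[
s\le h,\qquad h^7\le s,\qquad \int_0^\infty(hs+h^6)\,dt\lesssim\eps^2,\qquad (1+t)^{-3/2}*s\lesssim s .
\]

For functions $v,w$ on $[-R,R]$ and numbers $\eta_\pm$, define
\[
\zeta_j[v,w,\eta]=\int_{-R}^R\phi_j(\omega_jv+iw)\,dx+i\sum_\pm\phi_j(\pm R)\left[v(\pm R)+4\eta_\pm\right].
\]
Suppose that
\begin{equation}
v_t=w+f_1,\qquad w_t=v_{xx}-\theta v+f_2,\qquad q_\pm=(w\pm v_x)(\pm R),
\label{lin}
\end{equation}
and that $\dot\eta_\pm=-i\omega_j\eta_\pm-q_\pm/4-iv(\pm R)/(4\nu_j)+f_\pm$. Integration by parts gives
\begin{equation}
\dot\zeta_j+i\omega_j\zeta_j=\int_{-R}^R\phi_j(\omega_jf_1+if_2)\,dx+i\sum_\pm\phi_j(\pm R)\left[f_1(\pm R)+4f_\pm\right].
\label{zeta}
\end{equation}
For $(u,u_t,m(\nu_j))$ the right side is a function of $u$, $p_\pm$ and $m_\pm(\nu_j)$ that vanishes to third order. The triple $(U,W,M(\nu_j))$ satisfies the same identity up to $O(|z|^7)$, with $\D$ in place of $d/dt$. In particular, the linear part of $\zeta_j[U,W,M(\nu_j)]$ is a multiple of $z_j$, and direct evaluation shows that the multiple is 1. We may thus define $z(t)$ by
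\[
\zeta_j[U,W,M(\nu_j)](z)=\zeta_j[u,u_t,m(\nu_j)],\qquad j=1,\dots,N.
\]
Then $z(0)=z^0+O(\eps^3)$. Put $e=\dot z-Z$ and
\[
v=u-U,\quad w=u_t-W,\quad q=p-P,\quad \tm=m-M,\qquad
E=\|v\|_{L^\infty(-R,R)}+\sum_\pm\Big(|q_\pm|+\sum_j|\tm_\pm(\nu_j)|\Big).
\]
Subtracting the two versions of (\ref{zeta}) gives
\begin{equation}
|e|\lesssim(|z|+E)^2E+|z|^7.
\label{e}
\end{equation}
The pair $(v,w)$ solves (\ref{lin}), with $\|f_1\|_{C^1}+\|f_2\|_\infty$ bounded in the same way.

Take a large constant $K$, and suppose that on $[0,T]$
\begin{equation}
|m_\pm|\le1\ \text{ on }\C,\qquad |z|\le Kh,\qquad E\le Ks.
\label{boot}
\end{equation}
This holds for small $T$. We improve all three bounds, taking $\eps$ small in terms of $K$. Constants are independent of $K$ unless marked.

First, let $X=|z|/h$. By (H3), $\Gamma(I)$ is comparable to $|z|^6$. Since $\dot h=-h^5/4$, there are $c,C>0$ with
\begin{equation}
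Xh^4(\tfrac14-CX^4)-|e|/h\le\dot X\le Xh^4(\tfrac14-cX^4)+|e|/h .
\label{X}
\end{equation}
As $\int|e|/h\,dt=O_K(\eps^2)$, we obtain $|z|\lesssim h$. Consequently $|e|+\|f_1\|_{C^1}+\|f_2\|_\infty\lesssim s$.

Second, we estimate $\tm$ on $\C$. Put $\Delta=1+MM^*$ and $\rho=\mathcal R(u,p,M)-dM/dt$. With $\rho_0=-q/4-iv/(4\lambda)$, we have $\|\rho-\rho_0\|_\omega\lesssim s$ and $\|\rho\|_\omega\lesssim Ks$. Define
\[
\mu=e^{-\Theta}\frac{m-M}{1+M^*m},\qquad
\dot\Theta=d+b^*M-bM^*+\frac{M\rho^*-M^*\rho}\Delta,\qquad\Theta(0)=0,
\]
with $b$ and $d$ evaluated at $(u,p)$. Substitution in (\ref{rt}) gives the exact equation
\begin{equation}
\dot\mu=-i\omega\mu+\left(e^{-\Theta}\rho+e^\Theta\rho^*\mu^2\right)/\Delta .
\label{mu}
\end{equation}
The quadratic terms of $\dot\Theta$ are not absolutely integrable in time. However, $d^*=-d$, so (\ref{exact}) gives $\dot\Theta=\frac d{dt}(\Lambda-\Lambda^*)+O_K(hs+h^6)$. Hence $\|\Theta\|_\omega=O_K(\eps^2)$. Let
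\[
B(\omega,t)=\eps e^{t\,{\rm Im}\,\omega}+\int_0^te^{(t-t'){\rm Im}\,\omega}s(t')\,dt'\le3\eps .
\]
Since $\|\mu(0)\|_\omega\lesssim\eps$, Duhamel's formula gives $\|\mu\|_\omega\lesssim KB$ for as long as $\|\mu\|_\omega\le1$, and therefore on all of $[0,T]$. It follows that $|m|\lesssim K\eps$ on $\C$, which improves the first bound in (\ref{boot}).

Let $\ml$ solve $\partial_t\ml=-i\omega\ml+\rho_0$ with zero data. The source in (\ref{mu}) differs from $\rho_0$ by $O(s)$. Also, $\tm=\Delta e^\Theta\mu/(1-M^*e^\Theta\mu)$ differs from $\mu$ by $O_K(\eps^2)\|\mu\|_\omega$. Thus $\|\tm-\ml\|_\omega\lesssim B$. Put
\[
g=-\frac2\pi\oint(\tm-\ml)\,d\omega,\qquad
\eta_j=-\frac1{2\pi i}\oint\frac{\ml\,d\omega}{\omega-\omega_j}.
\]
Equations (\ref{cauchy}) and (\ref{gain}) now give
\begin{equation}
|g|+|\eta_j-\tm(\nu_j)|\lesssim s,\qquad q=\ell*v+g,\qquad
\ell(t)=\frac i{2\pi}\oint e^{-i\omega t}\frac{d\omega}\lambda .
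\label{g}
\end{equation}
The term $-q/4$ of $\rho_0$ does not contribute, because $\oint e^{-i\omega t}d\omega=0$. The kernel satisfies $|\ell|\lesssim(1+t)^{-3/2}$. Its transform is $\hat\ell=-i/\nu(\Omega)$, where $\hat f(\Omega)=\int_0^\infty e^{i\Omega t}f\,dt$.

Third, we solve (\ref{lin}) with the boundary condition in (\ref{g}). Integration along characteristics shows that this problem has a unique, causal solution. We may therefore cut off the sources after $T$ and transform. The boundary condition becomes the outgoing one, and with $V=v(0)+\hat f_1$,
\begin{equation}
\hat v(x)=\int_{-R}^RG(x,x')\left[w(0)+\hat f_2-i\Omega V\right](x')\,dx'+\sum_\pm G(x,\pm R)\left[V(\pm R)+\hat g_\pm\right].
\label{green}
\end{equation}
Here $G$ is the outgoing Green's function of $H-\Omega^2$. It is meromorphic off $S$. Its only poles with ${\rm Im}\,\Omega\ge0$ are $\pm\omega_j$, with residues $\mp\phi_j(x)\phi_j(x')$. By (H1), it is analytic in $k(\Omega)$ near $\Omega=\pm1$.

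After these poles are removed, the inverse transforms of $G$ and of $\Omega Gf$, for $\|f\|_{H^1}\le1$, are $O((1+t)^{-3/2})$ uniformly on $[-R,R]$. To see this, compare $G$ with $G_0=ie^{i\Omega|x-x'|}/(2\Omega)$. We have $G=G_0-G\mathcal VG_0$, where $\mathcal V$ is the measure $\theta\,dx$ on $[-R,R]$ together with masses $i/\nu$ at $\pm R$. For large $\Omega$ in a horizontal strip, $G_0=O(|\Omega|^{-1})$, and $G_0f=O(|\Omega|^{-2})$ by integration by parts. The Neumann series then shows that $G-G_0$ and $\Omega(G-G_0)f$ are $O(|\Omega|^{-2})$. The inverse transforms of $G_0$ and $\Omega G_0f$ are bounded, and equal $\frac12$ and $0$ for $t>2R$. For the differences, move the line of integration slightly below the real axis, passing around the two ends of $S$. The pole of $G_0$ at zero cancels the constant $\frac12$, and the horizontal part decays exponentially. The jump of $G$ across $S$ is $O(|k(\Omega)|)$, which contributes $t^{-3/2}$ by (\ref{gain}).

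It follows that $v=2\sum_j\phi_j{\rm Re}\,\xi_j+O(s)$. From the residues in (\ref{green}), $\xi_j$ solves (\ref{zeta}) with $4f_\pm=g_\pm$ and initial value $\zeta_j[v(0),w(0),0]$. On the other hand, differentiating $\eta_j$ and using (\ref{cauchy}) gives
\[
\dot\eta_j=-i\omega_j\eta_j-q/4-iv/(4\nu_j)+g/4,\qquad\eta_j(0)=0 .
\]
Hence $\xi_j=\zeta_j[v,w,\eta_j]$. The definition of $z$ says that $\zeta_j[v,w,\tm(\nu_j)]=0$, so (\ref{g}) gives $|\xi_j|\lesssim s$. We conclude in turn that $\|v\|_\infty\lesssim s$, $|q|\lesssim s$, $\|\ml\|_\omega\lesssim B$, $|\eta_j|\lesssim s$ and $|\tm(\nu_j)|\lesssim s$.

Thus $E\lesssim s$ with a constant independent of $K$. For large $K$ all bounds in (\ref{boot}) are improved, so they hold for all time. This proves (\ref{app}) and, by (\ref{e}), also (\ref{ode}).

\emph{Long-time limit.} Suppose that $|z|\ge s$ at some time. Wherever $|z|=s$, Eq.\ (\ref{ode}) gives
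\[
\frac d{dt}\ln\frac{|z|}s\ge\frac3{2(1+t)}-Cs^2>0,
\]
so $|z|\ge s$ from then on. Then $|e|/|z|\lesssim hs+h^6$ is integrable, and
\begin{equation}
\frac d{dt}|z|^{-4}=6\Gamma(y)+O\left(|e|/|z|^5\right).
\label{norm}
\end{equation}
By Gronwall's inequality and $|z|\lesssim h$, $|z|$ is comparable to $t^{-1/4}$ for large $t$. The error in (\ref{norm}) is then $O(t^{-1/2})$.

Let $Y_j=z_je^{i\int\varpi_jdt}/|z|$, let $F(Y)=\Gamma(|Y_1|^2,\dots,|Y_N|^2)$, and set $d\tau=|z|^4dt$, so that $\tau$ is comparable to $\ln t$. On the unit sphere of $\mathbb C^N$,
\begin{equation}
Y'=-\tfrac14\nabla F(Y)+O\left(|e|/|z|^5\right),
\label{grad}
\end{equation}
and the error is $O(e^{-\beta\tau})$ for some $\beta>0$. Without the error, this flow projects to (\ref{rep}).

Convergence follows by a standard argument.\cite{ht} For large $C$, the function $F(Y)+Ce^{-2\beta\tau}$ has derivative at most $-c(|\nabla F|+e^{-\beta\tau})^2$. Let $F_\infty$ be its limit and $\mathcal L>0$ its excess over $F_\infty$. Since $F$ is analytic on a compact manifold, the \L ojasiewicz inequality\cite{loj} gives $\varkappa\in(0,\frac12]$ such that $|F-F_\infty|^{1-\varkappa}\le C|\nabla F|$ wherever $F$ is close to $F_\infty$. Therefore, for large $\tau$,
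\[
-(\mathcal L^\varkappa)'\ge c\left(|\nabla F|+e^{-\beta\tau}\right)\ge c'|Y'| .
\]
So $Y$ has finite length and converges to a critical point of $F$. Equation (\ref{norm}) now yields (\ref{lim}), which proves Theorem 1(a).

Under the assumptions of part (b), (\ref{X}) shows that $|z|$ is comparable to $h$ for all $t$. Thus $\tau$ is comparable to $\ln(1+\eps^4t)$, and the error in (\ref{grad}) has integral $O(\eps^2)$ in $\tau$. Choose a small closed neighborhood of $y^*$ in the simplex that contains no other critical point and on whose boundary $\Gamma>\Gamma(y^*)$. The flow (\ref{rep}) brings the compact subset as close to $y^*$ as we wish in a bounded time $\tau$, and $y$ follows it up to $O(\eps^2)$. Afterwards $\Gamma(y)$ can increase by at most $O(\eps^2)$, so $y$ cannot leave the neighborhood. Its limit is therefore $y^*$.

For the exponent, put $\Pi(t)=\exp\int_0^t\frac12\partial_j\Gamma(I)\,dt'$. By (\ref{lim}), $\Pi=t^{\alpha_j+o(1)}$. Fix $\alpha'\in(\alpha_j,\frac34)$ and take the neighborhood small. Integrating (\ref{norm}) shows that $\frac12\partial_j\Gamma(I)\le\alpha'/t$ once $\eps^4t$ exceeds a constant. Hence $\Pi\le C(1+\eps^4t)^{\alpha'}$ uniformly in $\eps$, and
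\[
\int_0^\infty\Pi|e|\,dt\le C\int_0^\infty(h^2s+h^7)(1+\eps^4t)^{\alpha'}dt=O(\eps^3).
\]
By (\ref{ode}), $\Pi|z_j|$ converges to a limit that is at least $\vartheta\eps-O(\eps^3)>0$. This completes the proof of Theorem 1.

\emph{Double-well potential.} Let $a<a_1$. The solution of $Hf=f$ that equals 1 for $x>L+a$ has
\[
f'>0\ \text{ on }[0,L+a),\qquad f(0)=\cos(\sqrt2a)-\sqrt2L\sin(\sqrt2a).
\]
When $L>\cot(\sqrt2a)/\sqrt2$, we have $f(0)<0$. By Sturm's theorem there is then exactly one even and one odd mode, and $Hf=f$ has no bounded solution other than zero. With $k_\pm^2=1+\omega_\pm^2$ and $\kappa_\pm^2=1-\omega_\pm^2$, the frequencies solve
\begin{equation}
k_\pm a=\arctan\frac{\kappa_\pm}{k_\pm}+\arctan\frac{\kappa_\pm(\tanh\kappa_\pm L)^{\pm1}}{k_\pm}.
\label{ev}
\end{equation}
They are distinct and tend exponentially to $\omega_0\in(\frac13,1)$ as $L\to\infty$. So (H1) and (H2) hold for large $L$.

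The source in (\ref{Un}) with $n=(3-l,l)$ has parity $(-1)^l$. Let $\psi$ be the real solution of $H\psi=\Omega_n^2\psi$ with that parity and unit amplitude at infinity. Green's identity gives
\begin{equation}
\gamma_l=\frac4{k_n}\left(\frac1{n!}\int_0^\infty\psi\,\theta\,\phi_+^{3-l}\phi_-^l\,dx\right)^2 .
\label{gl}
\end{equation}
Let $x'=x-L-a/2$. On $x>0$ we can write $\psi=c_e\psi_e+c_o\psi_o$, where the single-well states $\psi_e$ and $\psi_o$ equal $\cos(k|x'|+\delta_e)$ and ${\rm sgn}(x')\sin(k|x'|+\delta_o)$ outside the well. Here the frequency may be replaced by $3\omega_0$, at the cost of an exponentially small error. The Wronskian of these states is $k\cos\delta\ne0$. Unit amplitude means $c_e^2+c_o^2-2c_ec_o\sin\delta=1$, and the condition at $x=0$ gives
\[
c_e\sin(\chi+\delta)+c_o\cos\chi=0\ \ \text{(even)},\qquad
c_e\cos(\chi+\delta)-c_o\sin\chi=0\ \ \text{(odd)}.
\]
Writing $c_\pm$ for $c_e$ in the two cases, we obtain
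\[
c_+^{-2}=\cos^2\!\delta\left[1+(\tan\chi+2\tan\delta)^2\right],\qquad
c_-^{-2}=\cos^2\!\delta\left[1+(\cot\chi-2\tan\delta)^2\right],
\]
so that $c_-^2/c_+^2=\sigma$. On $x>0$, both $\phi_\pm$ approach $\phi_0(x')/\sqrt2$, where $\phi_0$ is the even mode of the single well $\theta_0$. Only $\psi_e$ contributes in the limit, and (\ref{gl}) becomes
\begin{equation}
(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=\frac{J^2c_+^2}{72k}\,(1,\,9\sigma,\,9,\,\sigma)+o(1),\qquad
J=\int\theta_0\phi_0^3\psi_e\,dx' .
\label{gammas}
\end{equation}

The integral $J$ never vanishes. Rescale $\phi_0$ so that it equals $\cos k_0x'$ in the well, and let $\mathbf 1$ be the indicator of the well. Then $\phi_0'^2=(\theta_0-\omega_0^2)\phi_0^2+k_0^2\mathbf 1$, which implies
\[
(-\partial^2+\theta_0-9\omega_0^2)\phi_0^3=-8\theta_0\phi_0^3-6k_0^2\phi_0\mathbf 1 .
\]
Pairing with $\psi_e$ shows that $J$ is a nonzero multiple of
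\[
\int_{-a/2}^{a/2}\cos k_0x'\cos k_1x'\,dx'=\sum_\pm\frac{\sin[(k_1\pm k_0)a/2]}{k_1\pm k_0}.
\]
Both terms are positive, because $k_0<k_1<3k_0$ and $k_0a/2<\pi/4$. For $\sigma\in\Sigma$, the numbers $c_\pm^2$ are bounded below, so (H3) holds for large $L$.

For $r=y_-/y_+$, Eq.\ (\ref{rep}) reads $r'=-y_+^2\,r\,Q(r)$, with
\begin{equation}
Q(r)=(\gamma_1-3\gamma_0)+2(\gamma_2-\gamma_1)r+(3\gamma_3-\gamma_2)r^2 .
\label{Q}
\end{equation}
By (\ref{gammas}), up to $o(1)$ this is a positive multiple of
\[
Q_\sigma(r)=(3\sigma-1)+6(1-\sigma)r+(\sigma-3)r^2,\qquad Q_\sigma(1)=2(1-\sigma).
\]
A datum supported in one well, with $|z^0|\ge\vartheta\eps$, starts at $r=1+o(1)$.

If $\frac13<\sigma<1$, the concave function $Q_\sigma$ is positive on $[0,1]$, so $r\to0$. If $\sigma<\frac13$, then $Q_\sigma(0)<0<Q_\sigma(1)$, and $r$ tends to the simple root in $(0,1)$, which is (\ref{rstar}). Exchanging the modes replaces $(\sigma,r)$ by $(1/\sigma,1/r)$ and covers $\sigma>1$. In each case the limit is an isolated critical point and a strict local minimum, so Theorem 1(b) applies.

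In cases (a) and (b) of Theorem 2 we have $\frac14<\alpha<\frac34$, so the weaker share decays like a power of $t$. By (\ref{norm}), $t|z|^4$ then converges at a power rate. Hence $\Pi\sim Ct^\alpha$, and the weaker amplitude is asymptotic to a positive multiple of $t^{-\alpha}$. This proves Theorem 2.

Theorem 1 and the exact polynomial (\ref{Q}) also apply at moderate distances. By (\ref{ev}), $\omega_+$ increases and $\omega_-$ decreases with $L$. So $L>\cot(\sqrt2a)/\sqrt2$ and $3\omega_+>1>2\omega_--\omega_+$ hold on a half-line of values of $L$. On it the remaining conditions fail only at isolated points, since they are analytic in $L$ and hold for the large $L$ treated above. For $a=1$ the half-line contains the value $L=2$ used in Ref.\ \onlinecite{sd}, where (\ref{ev}) gives $0.7<\kappa_\pm<0.85$.

\emph{Conclusions.} We have shown that damped multi-mode equations describe small oscillations of a 0-$\pi$ junction for all time, and that the modes approach a mixture at which the rate of radiation is stationary. In a double well, interference between the waves emitted by the two wells decides whether tunneling dies out or persists. The limiting contrast and the exponent of the weaker mode have been found explicitly. The results concern compactly supported perturbations of the uniform state, with amplitudes that are small for the given geometry. Self-trapped excitations, nonuniform ground states and infinite periodic arrays are not covered.

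\begin{thebibliography}{99}
\bibitem{jose} B. D. Josephson, Phys. Lett. \textbf{1}, 251 (1962).
\bibitem{bula} L. N. Bulaevskii, V. V. Kuzii, and A. A. Sobyanin, JETP Lett. \textbf{25}, 290 (1977).
\bibitem{ryaz} V. V. Ryazanov et al., Phys. Rev. Lett. \textbf{86}, 2427 (2001).
\bibitem{hilg} H. Hilgenkamp et al., Nature \textbf{422}, 50 (2003).
\bibitem{sd} H. Susanto and G. Derks, arXiv:1009.5922 (2010).
\bibitem{smer} A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. \textbf{79}, 4950 (1997).
\bibitem{sigal} I. M. Sigal, Commun. Math. Phys. \textbf{153}, 297 (1993).
\bibitem{sw} A. Soffer and M. I. Weinstein, Invent. Math. \textbf{136}, 9 (1999).
\bibitem{asw1} A. Ali, H. Susanto, and J. A. D. Wattis, SIAM J. Appl. Math. \textbf{71}, 242 (2011).
\bibitem{asw2} A. Ali, H. Susanto, and J. A. D. Wattis, J. Math. Phys. \textbf{56}, 051502 (2015).
\bibitem{bc} D. Bambusi and S. Cuccagna, Amer. J. Math. \textbf{133}, 1421 (2011).
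\bibitem{lly} Z. Lei, J. Liu, and Z. Yang, arXiv:2307.16191 (2023).
\bibitem{kmm} M. Kowalczyk, Y. Martel, and C. Mu\~noz, J. Amer. Math. Soc. \textbf{30}, 769 (2017).
\bibitem{cms} S. Cuccagna, M. Maeda, and S. Scrobogna, arXiv:2206.08012 (2022).
\bibitem{cly} G. Chen, Y. Li, and Z. Yang, arXiv:2611.13279 (2026).
\bibitem{dm} J.-M. Delort and N. Masmoudi, \emph{Long-Time Dispersive Estimates for Perturbations of a Kink Solution of One-Dimensional Cubic Wave Equations} (EMS Press, 2022).
\bibitem{cdkp} G. Chen, G. Y. Diebou, A. Kairzhan, and F. Pusateri, arXiv:2610.06456 (2026).
\bibitem{sw2} A. Soffer and M. I. Weinstein, Rev. Math. Phys. \textbf{16}, 977 (2004).
\bibitem{hs} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics} (Cambridge University Press, 1998).
\bibitem{fokas} A. S. Fokas, Comm. Pure Appl. Math. \textbf{58}, 639 (2005).
\bibitem{zheng} C. Zheng, SIAM J. Sci. Comput. \textbf{29}, 2494 (2007).
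\bibitem{ls} C. Lubich and A. Sch\"adle, SIAM J. Sci. Comput. \textbf{24}, 161 (2002).
\bibitem{akns} M. J. Ablowitz, D. J. Kaup, A. C. Newell, and H. Segur, Phys. Rev. Lett. \textbf{30}, 1262 (1973).
\bibitem{ht} S.-Z. Huang and P. Tak\'a\v c, Nonlinear Anal. \textbf{46}, 675 (2001).
\bibitem{loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques} (IHES notes, 1965).
\end{thebibliography}

\end{document}
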